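# Minkowski dimension and cyclicity of the unbounded canard cycle in slow–fast Liénard equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Maesschalck, Huzak, Janssens and Radunović computed the Minkowski dimension of unbounded orbits of the slow relation function of a polynomial Liénard equation. They left one degenerate case open and conjectured a bound for the number of limit cycles born from the unbounded canard cycle. We complete their classification in all degrees and compute the Minkowski content. For degrees $m\le 2n+1$ we show that the dimension bounds the cyclicity of the unbounded canard cycle, and determines it exactly in every case they treated. We also prove their conjecture, including at centers, and show that it is sharp.

## 1. Introduction

### 1.1 Setting

Consider
$$\dot x=y-F(x),\qquad \dot y=-\epsilon g(x),\tag{1}$$
where $F$ and $g$ are monic real polynomials of degrees $n+1$ and $m$. (A positive leading coefficient of $g$ can be absorbed into $\epsilon$.) As in [1], we assume:

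**(H)** $F(0)=0$, and $F'(x)/x$ and $g(x)/x$ are polynomials that are positive on $\mathbb R$.

Then $m$ and $n$ are odd. Put $H(x)=\int_0^xg$, and introduce the even integers
$$N=n+1,\qquad M=m+1,\qquad p=2n+1-m .$$
For $y>0$ let $x_-(y)<0<x_+(y)$ be the real solutions of $F(x)=y$. Define
$$J_\pm(y)=-\int_0^{x_\pm(y)}\frac{F'^2}{g}\,dx,\qquad I=J_+-J_-,\qquad J_+(y)=J_-(S(y)).$$
Here $I$ is the slow divergence integral and $S$ is the slow relation function.

Let $\theta=\min(1,2N/M)$. Following [1], the Minkowski dimension of an orbit $y_l\to\infty$ of $S$ or $S^{-1}$ is that of the set $\{y_l^{-\theta/N}\}$. We use the same convention for Minkowski content.

The unbounded canard cycle $\Gamma_\infty$ consists of the curve $y=F(x)$ and a fast orbit at infinity. Its cyclicity $\operatorname{Cycl}(\Gamma_\infty)$ is the supremum of the integers $k$ with the following property: there are $\epsilon_i\to0^+$ and polynomials $(F_i,g_i)\to(F,g)$ of the same degrees such that the $i$-th system has $k$ limit cycles, whose heights $\max y$ all tend to $\infty$. The perturbations need not satisfy (H). Every family of limit cycles converging to $\Gamma_\infty$ is counted. Conversely, for $m\le 2n+1$, Section 4 shows that the cycles counted do follow $\Gamma_\infty$.

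### 1.2 Previous results

Let $b_{2j_b+1}x^{2j_b+1}$ be the highest odd term of $F$, and $a_{2j_a}x^{2j_a}$ the highest even term of $g$. Theorems 2.1–2.3 of [1] compute the dimension from these terms and from $\lim_{y\to\infty} I$. They also prove Minkowski nondegeneracy when the dimension is positive. Two problems are left open there.

* The case
$$n-2j_b=m-2j_a,\qquad b_{2j_b+1}(m-n+2j_b+1)=a_{2j_a}(n+1).\tag{2}$$
* The conjecture [1, Remark 1(a)] that for $m=1$ the cycle $\Gamma_\infty$ produces at most $(n-1)/2$ limit cycles.

The sequel [2] computes dimensions at infinity for piecewise smooth classical equations. The cyclicity theorems for slow–fast systems surveyed in [3] concern Hopf points and bounded canard cycles. The abstract of the thesis [4] (I have not seen the full text) announces a link with the number of limit cycles for Hopf points.

For $\epsilon$ bounded away from $0$ and $m=1$, Caubergh and Dumortier [5] bound the number of large limit cycles by $(n+1)/2$. With Luca [6] they extend that analysis to $m<2n+1$. These results do not cover $\epsilon\to0$. Centers at infinity for $m\ge2n+1$ are characterized in [7]. The preprint [8] announces a finite bound on the number of limit cycles in each degree. This would imply that $\operatorname{Cycl}(\Gamma_\infty)$ is finite, but would not give the values below. I know of no earlier solution of either problem.

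### 1.3 New results

Let $\mathcal E=\{1,3,5,\dots\}\cup\{p\}$. Define
$$c_j=\frac{2}{j-p}\,[x^{-1}]\Big(\frac{F'^2}{g}F^{(j-p)/N}\Big)\quad(j\text{ odd}),\qquad c_p=-\lim_{T\to\infty}\int_{-T}^{T}\frac{\operatorname{rem}(F'^2,g)}{g}\,dx .$$
Here $[x^{-1}]$ is the Laurent coefficient at infinity, $F^{1/N}\sim x$, and rem is the remainder of polynomial division.

**Theorem 1 (complete classification).** Assume (H). Then $I\equiv0$, that is $S=\mathrm{id}$, if and only if $F$ and $H$ are polynomials in a common polynomial $h$ with $h'(0)=0$. Otherwise
$$\kappa=\min\{e\in\mathcal E:c_e\ne0\}$$
exists, and $\kappa\le mn-2$.

If $\kappa<0$, no orbit tends to $\infty$. If $\kappa\ge0$, the orbit of each large $y_0$ increases to $\infty$, under $S$ if $c_\kappa<0$ and under $S^{-1}$ if $c_\kappa>0$. Its dimension is
$$d=\frac{\kappa}{\kappa+\theta}.$$
If $\kappa>0$, the orbit is Minkowski measurable, with content
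$$\frac1{1-d}\Big(\frac\theta\kappa\Big)^{d}\Big(\frac{2N^2}{\kappa|c_\kappa|}\Big)^{1-d}.$$

Put $\nu(k)=\#\{e\in\mathcal E:e\le k\}$ and $\Lambda=\deg\operatorname{lcm}(F',g)$. Note that $\Lambda\ge\max(m,n)$.

**Theorem 2 (dimension and cyclicity).** Assume (H) and $m\le2n+1$.

**(a)** If $I\not\equiv0$, then $\kappa=d/(1-d)$ and
$$\operatorname{Cycl}(\Gamma_\infty)\le\nu(\kappa)=\begin{cases}(\kappa+1)/2,&\kappa<p,\\ (\kappa+2)/2,&\kappa=p,\\ (\kappa+3)/2,&\kappa>p.\end{cases}$$

**(b)** Equality holds if $\kappa\le\min(p,\Lambda)$ or if $p<\kappa\le m-2$.

**(c)** In all cases, including $I\equiv0$, we have $\operatorname{Cycl}(\Gamma_\infty)\le\nu(mn-2)\le(mn+1)/2$.

Every case of [1, Theorems 2.1 and 2.2] has $\kappa\le\max(m,n)-2$. This implies one of the conditions in (b), because $p>n$ when $m\le n$. So in all those cases the dimension determines the cyclicity.

**Corollary 3 (the conjecture of [1]).** Let $m=1$. If $F$ is not even, then
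$$\operatorname{Cycl}(\Gamma_\infty)=\frac1{2(1-d)}=\frac{n+1}2-j_b\le\frac{n-1}2 .$$
If $F$ is even, then $\operatorname{Cycl}(\Gamma_\infty)=(n-1)/2$.

**Example.** Let $F=x^4+x^3+x^2$ and $g=x^3+\frac34x^2+ax$, with $a>9/64$. This is the open case (2), and $p=4$, $c_1=0$, $c_3=4-8a$. For $a\ne\frac12$ the dimension is $3/4$ and the cyclicity is $2$. In these degrees [1] produces only the dimension $1/2$. For $a=\frac12$ we have $S=\mathrm{id}$, although $F$ is not even.

We do not treat cyclicity for $m>2n+1$, and we do not claim that the bounds involving $mn$ are sharp for $m>1$.

### 1.4 Tools and credit

We use three published results.

**(T1) Centers** (Cherkas, Christopher; see [9]). Under (H), we have $H(x_-(y))\equiv H(x_+(y))$ if and only if $F,H\in\mathbb R[h]$ for a polynomial $h$ with $h'(0)=0$.

**(T2) Takens normal form with parameters** [10, 11]. Suppose a $C^\infty$ family of planar vector fields has, at $\mu=\mu_0$, a singular point with one zero and one negative eigenvalue. For every finite $K$ there are local coordinates $(u,\rho)$, of class $C^K$ jointly in the point and $\mu$, in which the family is
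$$a\cdot\big(-u\,\partial_u+Z(\rho,\mu)\,\partial_\rho\big),\qquad a>0,\quad a,Z\in C^K .$$

**(T3) Division with bounds** [12]. Let $\tau_1,\dots,\tau_k$ be holomorphic on a neighborhood $W$ of a point $\lambda_0$. There are a smaller neighborhood $W'$ and a constant $C$ with the following property. Every bounded holomorphic $f$ on $W$ whose germ lies in the ideal $(\tau_1,\dots,\tau_k)$ equals $\sum f_j\tau_j$ on $W'$, with $f_j$ holomorphic and $\sup_{W'}|f_j|\le C\sup_W|f|$.

Studying large cycles through normal forms at the semi-hyperbolic points at infinity follows [5, 6]. Division in the ideal of coefficients is Bautin's method [13]. Intersection multiplicities were used for Liénard foci in [14]. Producing cycles from sign changes of $I$ follows [15]. The main work here is to obtain estimates that are uniform in $\epsilon$, in the height of the cycle, and in the distance to the set of centers.

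## 2. The expansion of $I$

Let $X(r)=r^{-1}+O(1)$ be the convergent Laurent series with $F(X(r))=r^{-N}$. Since $N$ is even, $x_\pm(r^{-N})=X(\pm r)$ for small $r>0$. Put
$$Q(r)=Nr^{n-m}\frac{F'}{g}(X(r))=\sum_{j\ge0}Q_jr^j,\qquad Q_0=N^2.$$
Direct differentiation gives
$$\frac{d}{dr}J_\pm(r^{-N})=\frac{Q(\pm r)}{r^{p+1}},\qquad \frac{d}{dr}H(X(r))=-\frac{N^2}{r^{M+1}Q(r)}.\tag{3}$$

**Lemma 4.** For small $r>0$ we have $I(r^{-N})=\sum_{e\in\mathcal E}c_e\,r^{e-p}$.

*Proof.* By (3),
$$I(r^{-N})=\text{const}+\sum_{j\text{ odd}}\frac{2Q_j}{j-p}\,r^{j-p}.$$
No logarithm occurs, because $p$ is even. We have $Q_j=\operatorname{Res}_{r=0}\,r^{p-j}\,dJ_+$. Substituting $x=X(r)$ gives $Q_j=[x^{-1}]\big(F^{(j-p)/N}F'^2/g\big)$.

To find the constant, write $I=-\int_{X(-r)}^{X(r)}F'^2/g$. The polynomial part of $F'^2/g$ contributes an odd Laurent series in $r$. The remaining part has no real pole and equals $a/x+O(x^{-2})$ at infinity. Its contribution tends to $c_p$, because $X(r)/X(-r)\to-1$. ∎

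Evaluating this identity at a fixed $r$ shows that $c_p$, like the other $c_e$, is analytic in the coefficients of $F$ and $g$.

The definition of $Q$ and the second identity in (3) make sense for any convergent Laurent series $F=x^N+\cdots$ and $H=x^M/M+\cdots$, with $g=H'$. That identity shows that $Q$ is unchanged when $F$ and $H$ are both composed with a Laurent series $x=s+O(1)$.

**Lemma 5.** Let $\delta$ denote the derivative along an analytic family of such pairs $(F,H)$. Suppose that
$$\delta H-\frac g{F'}\,\delta F\sim c\,x^{M-j}\quad(x\to\infty),\qquad j\text{ odd},\ c\ne0.$$
Then $\delta Q=-N^2(M-j)\,c\,r^j+O(r^{j+1})$. In particular $\delta Q$ has order exactly $j$.

*Proof.* We have $\delta X=-\delta F/F'$, so $\delta\big(H(X(r))\big)=c\,r^{j-M}(1+O(r))$. Insert this in the second identity of (3). Finally, $M-j\ne0$ by parity. ∎

## 3. Reduction to odd $g$, and proof of Theorem 1

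Every small perturbation of $(F,g)$ can be normalized so that both polynomials are monic and vanish at $0$. This uses an affine change of coordinates and rescalings of time and $\epsilon$, all close to the identity. Let $\lambda$ be the vector of remaining coefficients and $\lambda_0$ its unperturbed value. Then $g_\lambda(x)/x>0$, while $F_\lambda'(0)$ need not vanish.

Put $g_0(s)=s(1+s^2)^{(m-1)/2}$ and $H_0(s)=\int_0^sg_0$. Define an increasing map $\psi=\psi_\lambda$ by
$$H_\lambda(\psi(s))=H_0(s).$$
It is an analytic diffeomorphism of the circle $\hat{\mathbb R}=\mathbb R\cup\{\infty\}$, analytic in $\lambda$, with $\psi(s)=s+O(1)$ at infinity. To see this, take square roots at $0$, take $M$-th roots at $\infty$, and use the implicit function theorem elsewhere.

The substitution $x=\psi(s)$ and a positive time change turn (1) into
$$\dot s=y-\Phi(s),\qquad \dot y=-\epsilon g_0(s),\tag{4}$$
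with $\Phi=\Phi_\lambda=F_\lambda\circ\psi_\lambda$. The functions $J_\pm$ and $Q$ are unchanged.

Write $\Phi_\lambda=E_\lambda+B_\lambda$, with $E_\lambda$ even and $B_\lambda$ odd. Put $\tilde B_\lambda=B_\lambda/(1+s^2)^{N/2}$. Fix a thin connected neighborhood $\Omega$ of $\hat{\mathbb R}$ in the Riemann sphere, invariant under $s\mapsto-s$, on which all $\psi_\lambda$ are injective and all $\tilde B_\lambda$ are holomorphic.

**Lemma 6.** If $B_\lambda\not\equiv0$, then $\tilde B_\lambda$ has at most $mn+1$ zeros in $\Omega$, counted with multiplicity.

*Proof.* The map $s\mapsto[\psi(s):\psi(-s):1]$ is an injective holomorphic immersion of $\Omega$ into $\mathbb{CP}^2$, with $\infty\mapsto[1:-1:0]$. Its image lies in an irreducible component $\mathcal C$ of the curve
$$\frac{H_\lambda(x)-H_\lambda(x')}{x-x'}=0,$$
so $\deg\mathcal C\le m$.

The polynomial $(F_\lambda(x)-F_\lambda(x'))/(x-x')$ has degree $n$ and pulls back to $2B_\lambda(s)/(\psi(s)-\psi(-s))$. Hence it does not vanish identically on $\mathcal C$. The pullback of its homogenization has the same order as $\tilde B_\lambda$ at every $s\ne0$, including $s=\infty$, and order one less at $s=0$. By Bézout's theorem these orders sum to at most $mn$. ∎

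**Proof of Theorem 1.** Take $\lambda=\lambda_0$. The condition $B\equiv0$ is equivalent to $H(x_-)\equiv H(x_+)$, hence by (T1) to the composition condition. It implies $I\equiv0$.

Otherwise $B\sim c\,s^{N-k}$ at infinity, with $c\ne0$ and $k$ odd. Since $B$ is odd and $B'(0)=0$, it vanishes to order at least $3$ at $0$. Lemma 6 gives $k\le mn-2$.

Apply Lemma 5 to $(E+\sigma B,H_0)$ and integrate over $-1\le\sigma\le1$. The endpoints give $Q(r)$ and $Q(-r)$, so
$$Q(r)-Q(-r)=2N(M-k)\,c\,r^k+O(r^{k+1}).$$
Hence $c_k\ne0$, $I\not\equiv0$ and $\kappa\le mn-2$.

If $\kappa<0$, then $\kappa=p<0$. The limits $J_\pm(\infty)$ are finite and differ by $c_p\neq0$, so no orbit tends to $\infty$.

Let $\kappa\ge0$ and put $r_l=y_l^{-1/N}$. By (3) and Lemma 4, the recursion in the theorem reads
$$\int_{r_{l+1}/r_l}^1\sigma^{-p-1}Q(\mp r_l\sigma)\,d\sigma=r_l^p\,|I(y_l)|=|c_\kappa|\,r_l^\kappa\,(1+O(r_l)),$$
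with the upper sign for $S$. For small $r_l$ it has a unique solution $r_{l+1}\in(0,r_l)$. A positive limit of $r_l$ would give a zero of $I$, so $r_l\to0$.

If $\kappa=0$, then $p=0$ and $r_{l+1}/r_l\to e^{-|c_0|/N^2}<1$. The dimension is therefore $0$.

If $\kappa>0$, then $r_{l+1}/r_l\to1$, and so
$$r_l-r_{l+1}\sim\frac\gamma\kappa\, r_l^{\kappa+1},\qquad \gamma=\frac{\kappa|c_\kappa|}{N^2}.$$
Thus $r_{l+1}^{-\kappa}-r_l^{-\kappa}\to\gamma$ and $r_l\sim(\gamma l)^{-1/\kappa}$. The gaps of the set $\{r_l^\theta\}$ satisfy
$$\Delta_l=r_l^\theta-r_{l+1}^\theta\sim A\,l^{-1/d},\qquad A=\frac\theta\kappa\,\gamma^{-\theta/\kappa}.$$
The $\delta$-neighborhood of this set has length $2\delta+\sum_l\min(\Delta_l,2\delta)$. Splitting the sum at $l=(A/2\delta)^d$ shows that this length is asymptotic to $(2\delta)^{1-d}A^d/(1-d)$. Since $d\theta/\kappa=1-d$, this gives the stated dimension and content. ∎

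## 4. Uniform estimates for large orbits

From now on $p\ge0$.

Let $\Phi_\zeta$ be any finite-dimensional family such that:

* $\Phi_{\zeta_0}=\Phi_{\lambda_0}$ and $\Phi_\zeta(0)=0$;
* $\Phi_\zeta/(1+s^2)^{N/2}$ is analytic in $(s,\zeta)$ for $s\in\hat{\mathbb R}$, and equals $1$ at $s=\infty$.

We take $\zeta=\lambda$ except in §5.2. Put $\mu=(\epsilon,\zeta)$, $\mu_0=(0,\zeta_0)$ and $b=\Phi_\zeta'(0)$. Throughout, $\mu$ lies in a sufficiently small neighborhood of $\mu_0$.

The reflection $s\mapsto-s$, together with time reversal, replaces $\Phi_\zeta(s)$ by $\Phi_\zeta(-s)$ in (4). We therefore study both halves of an orbit in $s\ge0$, and call (4) with $\Phi(s)=\Phi_\zeta(\pm s)$ the $\pm$ system.

Put $v=(\Phi(s)-y)/\epsilon$. Then $\dot s=-\epsilon v$ and $\dot v=g_0-v\Phi'$. Once $v>0$, it stays positive while $s>0$, and the orbit is a graph satisfying
$$\epsilon\,\frac{dv}{ds}=\Phi'(s)-\frac{g_0(s)}v.\tag{5}$$

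*Smooth* means of class $C^K$, up to and including $\epsilon=0$. Here $K$ is finite but as large as needed in terms of $m$ and $n$; each step loses a bounded number of derivatives.

A function of $(r,\mu)$, defined for $0<r\le r_1<1$ and $\epsilon>0$, is *negligible* if it and its derivatives in $(r,\zeta)$ up to order $K$ are uniformly $O(r^{c/\epsilon})$ for some $c>0$. For small $\epsilon$, this property survives multiplication by fixed powers of $1/r$ and $1/\epsilon$.

### 4.1 The corner at infinity

**Lemma 7.** There are $R,r_1>0$ with the following property. For $0<r\le r_1$ and $\epsilon>0$, the orbit of the $\pm$ system starting at $(s,y)=(1/(2r),r^{-N})$ reaches $s=R$ with $v=V_\pm(r,\mu)>0$. Moreover $\partial_rV_\pm<0$, and
$$V_\pm=V^0_\pm(\mu)+\text{negligible},$$
$$\epsilon\log|\partial_rV_\pm|=\Theta_\pm(r,\mu)-2\epsilon\log\epsilon+\text{negligible}.$$
Here $V_\pm^0$ is smooth, $\Theta_\pm$ is smooth for $r>0$, and
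$$r^{p+1}\partial_r\Theta_\pm=Q(\pm r,\mu)$$
for a single function $Q(r,\mu)$ that is smooth on $|r|\le r_1$. At $\epsilon=0$,
$$V_\pm^0=\frac{g_0(R)}{|\Phi_\zeta'(\pm R)|},\qquad\Theta_\pm=-\int_{\pm R}^{s_\pm}\frac{\Phi_\zeta'^2}{g_0}\,ds,\tag{6}$$
where $s_-<0<s_+$ solve $\Phi_\zeta(s)=r^{-N}$. In particular $Q(r,0,\zeta)$ is the function $Q$ of Section 2 for the pair $(\Phi_\zeta,H_0)$.

*Proof.* Put $s=\bar s/r$ and $y=r^{-N}$, and multiply the vector field by $r^n$. The $+$ system becomes
$$\dot r=\frac\epsilon Nr^{p+1}\bar g,\qquad \dot{\bar s}=1-\bar\Phi+\frac\epsilon Nr^p\,\bar s\,\bar g,\tag{7}$$
where $\bar\Phi=r^N\Phi_\zeta(\bar s/r)$ and $\bar g=r^mg_0(\bar s/r)$. This field is analytic for $\frac13\le\bar s\le2$ and small $r$ of either sign. Its image under $r\mapsto-r$ is the $-$ system in the same chart.

*Normal form.* Apply (T2) at $(\bar s,r)=(1,0)$, with $u>0$ on the side $\bar s<1$. Work in a box $|u|\le u_0$, $|\rho|\le\rho_1$ on which $|\partial_\rho Z|\le\frac12$.

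The invariant line $r=0$ is a graph $\rho=\rho_*(u)$, with $-u\rho_*'=Z(\rho_*,\mu)$. Hence $Z(\rho_*(0),\mu)=0$ and $|u\rho_*'|\le\frac12|\rho_*-\rho_*(0)|$. So $|\rho_*(u)-\rho_*(0)|/|u|^{1/2}$ is nonincreasing in $|u|$. It tends to $0$ as $u\to0$, so it vanishes.

After a translation and a choice of sign, $\rho$ is therefore $r$ times a positive smooth function. Restricting the first equation of (7) to $u=0$ now gives
$$Z=\epsilon\rho^{p+1}z(\rho,\mu),\qquad z>0\text{ smooth}.$$

*Passage through the box.* The regular transition from $\bar s=\frac12$ to $u=u_0$ is a smooth map $\rho=\phi(r,\mu)$, with $\phi(0,\mu)=0$ and $\partial_r\phi>0$. Fix $R$ so large that the line $s=R$ meets $u=0$ inside the box. Near that point the line is a graph $\rho=\chi(u,\mu)$. Put
$$\Theta^0=-\int_{\phi(r,\mu)}^{\chi(0,\mu)}\frac{d\rho}{\rho^{p+1}z},\qquad U=u_0\,e^{\Theta^0/\epsilon}.$$
Then $\partial_r\Theta^0=r^{-p-1}\omega(r,\mu)$, where
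$$\omega=\Big(\frac r\phi\Big)^{p+1}\frac{\partial_r\phi}{z(\phi,\mu)}$$
is positive and smooth for $r$ of either sign.

For small $r_1$ we have $\Theta^0\le c\log r$ with $c>0$, because $p\ge0$. The derivatives of $\Theta^0$ grow at most like powers of $1/r$. So $U/\epsilon$ is negligible.

The orbit meets $s=R$ where
$$u=U\exp\Big(-\int_{\chi(0,\mu)}^{\chi(u,\mu)}\frac{d\rho}Z\Big).$$
With $u=\epsilon\tilde u$, this takes the form $\tilde u\exp\big(\tilde u\,h(\epsilon\tilde u,\mu)\big)=U/\epsilon$, with $h$ smooth. By the implicit function theorem, $\tilde u$ is a smooth function of $(U/\epsilon,\mu)$.

On $s=R$, the function $\Phi_\zeta(R)-y$ is smooth in $(u,\mu)$. It vanishes at $u=\epsilon=0$ and has negative $u$-derivative. Dividing by $\epsilon$ gives
$$V_+=\mathcal V(U/\epsilon,\mu),\qquad\mathcal V\text{ smooth},\quad\partial_1\mathcal V<0 .$$
The asserted expansions follow, with $V_+^0=\mathcal V(0,\mu)$ and
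$$\Theta_+=\Theta^0+\epsilon\log\big(u_0\,|\partial_1\mathcal V(0,\mu)|\,r^{-p-1}\omega\big),\qquad Q=\omega+\epsilon r^p\Big(\frac{r\,\partial_r\omega}\omega-p-1\Big).$$
For the $-$ system use the half $\rho<0$ of the same box, with $R$ large enough for both halves. This replaces $\omega(r,\mu)$ by $\omega(-r,\mu)$. Since $p$ is even, it replaces $Q(r,\mu)$ by $Q(-r,\mu)$.

*Values at $\epsilon=0$.* Near $s=R$, the invariant curve $u=0$ gives a solution $v$ of (5) that is smooth up to $\epsilon=0$. There it must equal $g_0/\Phi'$. This proves the first formula in (6).

Along $u=0$, equation (7) gives
$$\frac{d\rho}{\rho^{p+1}z}=\frac{Na\,dr}{r^{p+1}\bar g}.$$
At $\epsilon=0$ this curve is $y=\Phi(s)$, and $a=r^n\Phi'(s)$ on it, since $-a$ is the nonzero eigenvalue. The form above is then $-(\Phi'^2/g_0)\,ds$. Also, at $\epsilon=0$ the lines $\rho=\text{const}$ are lines $r=\text{const}$. This proves the second formula in (6). ∎

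### 4.2 The turning point

Suppose $0<a_0\le a(s)\le a_1$. A solution of $\epsilon w'=s\,a(s)w+h(s)$ on $[0,R]$ satisfies
$$w(s)=\mathcal K(s,R)\,w(R)-\frac1\epsilon\int_s^R\mathcal K(s,\sigma)h(\sigma)\,d\sigma,\tag{8}$$
where $\mathcal K(s,\sigma)=\exp\big(-\epsilon^{-1}\int_s^\sigma\xi\, a(\xi)\,d\xi\big)\le1$. Comparison with Gaussians gives, for small $\epsilon$,
$$\int_s^R\sigma\mathcal K\,d\sigma\le C\epsilon,\qquad\int_s^R\mathcal K\,d\sigma\le C\min\Big(\sqrt\epsilon,\frac\epsilon s\Big),\qquad\int_0^R\mathcal K(0,\sigma)\,d\sigma\ge\frac{\sqrt\epsilon}C.\tag{9}$$

Write $\Phi_\zeta'=b+s\hat f(s)$ and $g_0=s\hat g(s)$. The function $v_0=\hat g/\hat f$ is positive on $[-R,R]$. Consider
$$\epsilon v'=\beta+s\big(\hat f-\hat g/v\big).\tag{10}$$
For the $+$ system, (5) is (10) with $\beta=b$. For the $-$ system, take $\beta=-b$ and replace $\hat f(s)$ by $\hat f(-s)$. The value $v_0(0)$ is the same for both, and the next lemma applies to both.

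**Lemma 8.** There is $\eta>0$ such that the following holds for $\mu$ near $\mu_0$ with $\epsilon>0$. Suppose $|\beta|\le\eta\sqrt\epsilon$ and $|v(R)-v_0(R)|\le\eta$. Then the solution of (10) exists on $[0,R]$, and:

1. $v_0/2\le v\le2v_0$, and $|v(s)-v_0(s)|\le|v(R)-v_0(R)|+C\sqrt\epsilon/s$.
2. If $\beta=\eta\sqrt\epsilon$, then $v(0)<v_0(0)$. If $\beta=-\eta\sqrt\epsilon$, then $v(0)>v_0(0)$.
3. $\partial v(0)/\partial v(R)=e^{L/\epsilon}$, where $L=-\int_0^Rg_0/v^2\,ds$. Each derivative of $L$ in $(v(R),\beta,\zeta)$ is bounded by a power of $1/\epsilon$.

*Proof.* The function $w=v-v_0$ satisfies
$$\epsilon w'=s\,(\hat f/v)\,w+\beta-\epsilon v_0'.$$
As long as $v_0/2\le v\le2v_0$ on $[s,R]$, formulas (8) and (9) give $|w(s)|\le C(\eta+\sqrt\epsilon)$, with $C$ independent of $\eta$. For small $\eta$ and $\epsilon$ this is less than $\frac14\min v_0$. So the solution continues to $s=0$ within these bounds. The bound $C\epsilon/s$ in (9) gives the rest of item 1.

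If $\beta=\pm\eta\sqrt\epsilon$, the last inequality in (9) gives $\mp w(0)\ge\eta/C-O(\sqrt\epsilon)>0$. Here we use that $\mathcal K(0,R)$ is exponentially small. This is item 2.

The formula in item 3 is the variational equation. Every derivative of $v$ in $(v(R),\beta,\zeta)$ solves a linear equation of the above type, with $a=\hat g/v^2$ and bounded value at $R$. Its forcing term is a polynomial in lower derivatives, with bounded coefficients. Induction using (8) finishes the proof. ∎

Let $\mathcal A$ be the set of $\mu$ near $\mu_0$ with $\epsilon>0$ and $|b|\le\eta\sqrt\epsilon$. For $\mu\in\mathcal A$, continue the orbits of Lemma 7 to $s=0$. Denote the value $v(0)=-y/\epsilon$ by $\Pi_\pm(r,\mu)$, and the corresponding integral $L$ by $L_\pm(r,\mu)$. Then $\partial_r\Pi_\pm<0$, and
$$G_\pm:=\epsilon\log|\partial_r\Pi_\pm|=\epsilon\log|\partial_rV_\pm|+L_\pm .\tag{11}$$
Since $\partial_rV_\pm$ is negligible, Lemma 8(3) shows that $\partial_rL_\pm$ is negligible. Therefore
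$$\hat Q_\pm:=r^{p+1}\partial_rG_\pm=Q(\pm r,\mu)+\text{negligible}.\tag{12}$$
Suppose $\mu\to(0,\zeta_1)$ within $\mathcal A$. Then (6), Lemma 8(1) and dominated convergence give
$$G_\pm(r,\mu)\to J_\pm(r^{-N})\quad\text{locally uniformly on }(0,r_1],\tag{13}$$
where $J_\pm$ are computed at $\zeta_1$.

### 4.3 The passage over the top

Now suppose that $\Phi_\zeta=\Phi_\lambda$ comes from a polynomial pair, with $\lambda$ near $\lambda_0$. Consider the orbit through $(x,y)=(0,t^{-N})$. With $x=\bar x/t$ and $y=\bar y/t^N$, it solves
$$\frac{d\bar y}{d\bar x}=-\epsilon t^p\,\frac{t^mg_\lambda(\bar x/t)}{\bar y-t^NF_\lambda(\bar x/t)},\qquad\bar y(0)=1 .$$
For a small fixed $t_0$ and small $\epsilon$, the solution is holomorphic in $(\bar x,t,\epsilon,\lambda)$ for $|\bar x|\le\frac34$ and $|t|\le t_0$. It equals $1+O(\epsilon)$, and the denominator stays away from $0$.

The orbit meets the curve $(s,y)=(1/(2r),r^{-N})$ at $r=t\xi$, where
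$$\xi^{-N}=\bar y\Big(t\,\psi\big(1/(2t\xi)\big)\Big).$$
The argument of $\bar y$ equals $1/(2\xi)+O(t)$ and is holomorphic. The implicit function theorem gives a holomorphic solution $\xi(t)=1+O(\epsilon)$ on $|t|\le t_0$.

The values $t$ and $-t$ describe the same orbit. So its two halves enter Lemma 7 at
$$r_+(t)=t\,\xi(t),\qquad r_-(t)=-r_+(-t).\tag{14}$$

Fix $t_1<\frac12\min(t_0,r_1)$. For $\mu\in\mathcal A$ and $0<t\le t_1$, put
$$P_\pm(t)=\Pi_\pm(r_\pm(t),\mu),\qquad D(t)=\epsilon\log\frac{P_+'(t)}{P_-'(t)} .$$
The orbit is periodic exactly when $P_+(t)=P_-(t)$.

**Lemma 9.** If $b=\eta\sqrt\epsilon$, then $P_+<P_-$. If $b=-\eta\sqrt\epsilon$, then $P_+>P_-$. If the orbit through $(0,t^{-N})$ is periodic for some $t\le t_1$, then $\mu\in\mathcal A$.

*Proof.* The first two claims follow from Lemma 8(2). The halves of a periodic orbit give positive solutions $v_\pm$ of (5) on $[0,R]$, with $v_+(0)=v_-(0)$. Suppose $b>\eta\sqrt\epsilon$. Compare $v_\pm$ with the solution of (10) that has $\beta=\pm\eta\sqrt\epsilon$ and the same value at $R$. This gives $v_+(0)<v_0(0)<v_-(0)$, a contradiction. The case $b<-\eta\sqrt\epsilon$ is symmetric. ∎

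For a function $f(r)$ and a change of variable $r(t)$, write
$$\mathcal T(f,r)(t)=\Big(\frac t{r(t)}\Big)^{p+1}r'(t)\,f(r(t))+\epsilon\, t^{p+1}\frac{r''(t)}{r'(t)}.$$
The chain rule gives
$$t^{p+1}D'(t)=\mathcal T(\hat Q_+,r_+)-\mathcal T(\hat Q_-,r_-).\tag{15}$$
The function $A=\mathcal T(Q(\cdot,\mu),r_+)$ is smooth on $[-t_1,t_1]$. By (12), (14) and the evenness of $p$,
$$t^{p+1}D'(t)=A(t)-A(-t)+\text{negligible}.\tag{16}$$

## 5. Upper bounds

Fix an integer $\ell>\max(p,mn)$.

**Lemma 10.** Let $D_i$ be functions on $(0,t_1]$ such that $q_i=t^{p+1}D_i'$ extends to $C^\ell[0,t_1]$. Assume that:

* the derivatives of $q_i$ at $0$ of even order $<\ell$ vanish;
* $q_i$ converges in $C^\ell[0,t_1]$, and $D_i(t_1)$ converges.

Then $D_i$ converges pointwise to a function
$$D_*=\sum_{e\in\mathcal E,\ e<\ell}c_e^*\,t^{e-p}+O(t^{\ell-p}).$$
Suppose some $c_e^*$ is nonzero, and let $\kappa_*$ be the least such index. Then there is $\delta>0$ such that, for large $i$, $D_i$ has at most $\nu(\kappa_*)-1$ zeros in $(0,\delta)$.

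*Proof.* Let $h_i$ be the remainder of $q_i$ after its Taylor polynomial of degree $\ell-1$. Then $h_i^{(k)}=O(t^{\ell-k})$ for $k\le\ell$, uniformly in $i$. Integration gives
$$D_i=\sum_{e\in\mathcal E,\ e<\ell}c_{i,e}\,t^{e-p}+R_i,\qquad R_i(t)=\int_0^t\sigma^{-p-1}h_i(\sigma)\,d\sigma .$$
We have $(t\partial_t)^kR_i=O(t^{\ell-p})$ for $k\le\ell$, uniformly in $i$. The coefficients with odd index converge. So does $R_i$, by dominated convergence. Since $D_i(t_1)$ converges, the constant $c_{i,p}$ converges too.

Apply the operator
$$\prod_{e\in\mathcal E,\ e<\kappa_*}(t\partial_t+p-e),$$
which has $\nu(\kappa_*)-1$ factors. The result is $t^{\kappa_*-p}\big(Cc_{i,\kappa_*}+O(t)\big)$, uniformly in $i$, with $C>0$. For large $i$ it has no zero in a fixed interval $(0,\delta)$. Each factor equals $t^{e-p+1}\circ\partial_t\circ t^{p-e}$, so by Rolle's theorem it lowers the number of zeros by at most one. ∎

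Consider a sequence $(\epsilon_i,\lambda_i)\to(0,\lambda_0)$ of systems, each having the same positive number of limit cycles with heights tending to $\infty$. By Lemma 9, $\mu_i\in\mathcal A$ for large $i$. The cycles are zeros of $P_+-P_-$ that tend to $t=0$. Between any two of them lies a zero of the corresponding function $D=D_i$.

So if Lemma 10 applies to $D_i$, or to nonzero constant multiples of $D_i$, there are at most $\nu(\kappa_*)$ cycles. The first hypothesis of Lemma 10 always holds for large $i$, by (16).

### 5.1 Proof of Theorem 2(a)

Take $\zeta=\lambda$. By (16), $t^{p+1}D_i'\to Q(t)-Q(-t)$ in $C^\ell[0,t_1]$. By (13), $D_i(t)\to I(t^{-N})$. Lemma 4 gives $\kappa_*=\kappa$. Finally $\theta=1$, so $\kappa=d/(1-d)$. ∎

### 5.2 Proof of Theorem 2(c)

If $I\not\equiv0$, use (a) and $\kappa\le mn-2$. Assume now that $I\equiv0$, so $B_{\lambda_0}\equiv0$.

**Step 1: the choice of family.** Put $s=\tan(\vartheta/2)$. Then $\tilde B_\lambda$ is an odd $2\pi$-periodic function of $\vartheta$. It is holomorphic and bounded for $\vartheta$ in a strip and $\lambda$ in a complex neighborhood of $\lambda_0$. Thus
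$$\tilde B_\lambda=\sum_{j\ge1}\tau_j(\lambda)\sin j\vartheta,\qquad\sup_\lambda|\tau_j|\le Ce^{-cj}.$$
The ring of holomorphic germs at $\lambda_0$ is Noetherian, so some $\tau_1,\dots,\tau_{k_0}$ generate the ideal of all the $\tau_j$. By (T3), for $j>k_0$,
$$\tau_j=\sum_{l\le k_0}f_{jl}\,\tau_l,\qquad \sup|f_{jl}|\le C'e^{-cj},$$
on a fixed neighborhood. Averaging with the complex conjugate identity makes the $f_{jl}$ real for real $\lambda$. Hence
$$B_\lambda=\sum_{l\le k_0}\tau_l(\lambda)\,B^l(s,\lambda),\qquad B^l=(1+s^2)^{N/2}\Big(\sin l\vartheta+\sum_{j>k_0}f_{jl}(\lambda)\sin j\vartheta\Big).$$
The series converge uniformly on $\Omega$, after shrinking $\Omega$. The functions $B^l(\cdot,\lambda_0)$ are linearly independent. (For $m=1$ one can simply take the odd monomials of $F_\lambda$ and their coefficients.)

Apply Section 4 to the family
$$\Phi_\zeta=E_\lambda+\sum_l\tau_l\,B^l(\cdot,\lambda),\qquad\zeta=(\lambda,\tau),\quad\zeta_0=(\lambda_0,0),$$
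in which $\tau\in\mathbb R^{k_0}$ is an independent parameter. Our systems have $\tau=\tau(\lambda_i)\to0$. We drop the index $i$.

If $\tau=0$, then (4) is reversible and has no isolated periodic orbit around the origin. So $\tau\ne0$. Passing to a subsequence, we may assume $\tau/|\tau|\to\tau^*$. Then
$$B_\lambda/|\tau|\to B_*=\sum_l\tau_l^*\,B^l(\cdot,\lambda_0)\not\equiv0 .$$
We will apply Lemma 10 to $D/|\tau|$.

**Step 2: the passage over the top.** We claim that
$$\frac{r_+(t)-r_-(t)}t=O(\epsilon|\tau|)\quad\text{on }|t|\le t_1,\text{ and likewise for each derivative}.\tag{17}$$
Let $t$ be complex with $|t|=t_0$, and let $y(x)$ be the solution from §4.3. Put $y_\pm(s)=y(\psi(\pm s))$ on the set
$$\Sigma=[0,1/(2t_0)]\cup\{s\in\mathbb C:0.4\le t_0|s|\le0.6\}.$$
If $t_0$ was chosen small enough, then $\Sigma\subset\Omega$ and these functions are defined. They agree at $s=0$, and
$$(y_+-y_-)'=\epsilon g_0\,\frac{y_+-y_--2B_\lambda}{(y_+-E_\lambda-B_\lambda)(y_--E_\lambda+B_\lambda)}.$$
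On $\Sigma$ the denominators stay away from $0$, and $B_\lambda=O(|\tau|)$. Gronwall's inequality along paths of bounded length gives $y_+-y_-=O(\epsilon|\tau|)$ on $\Sigma$.

Now $r_\pm^{-N}=y_\pm(1/(2r_\pm))$, with $r_\pm=t+O(\epsilon)$ and $y_\pm'=O(\epsilon)$. Subtracting gives $r_+-r_-=O(\epsilon|\tau|)$ on $|t|=t_0$. The maximum principle and Cauchy's estimates prove (17).

**Step 3: convergence of the derivative.** For $-1\le\sigma\le1$, put
$$\mu_\sigma=(\epsilon,\lambda,\sigma\tau),\qquad r_\sigma=\tfrac{1+\sigma}2\,r_++\tfrac{1-\sigma}2\,r_- .$$
The value of $b$ at $\mu_\sigma$ is $\sigma b$, so $\mu_\sigma\in\mathcal A$. The $-$ system at $\mu_1$ is the $+$ system at $\mu_{-1}$. The functions $V_\pm$ and $\hat Q_\pm$ depend only on the system. So (15) becomes
$$t^{p+1}D'=\int_{-1}^1\frac{\partial}{\partial\sigma}\,\mathcal T\big(\hat Q_+(\cdot,\mu_\sigma),r_\sigma\big)\,d\sigma .$$
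By (17), the terms in which $r_\sigma$ is differentiated with respect to $\sigma$ are $O(\epsilon|\tau|)$ in $C^\ell$. Also $r_\sigma/t\to1$ with all derivatives. Using (12), we obtain
$$\frac{t^{p+1}D'}{|\tau|}\to q_*=2\,\partial_\tau Q(t,\mu_0)\cdot\tau^*\quad\text{in }C^\ell[0,t_1].\tag{18}$$

**Step 4: bounds for $b$ and $D(t_1)$.** For any $t\in(0,t_1]$, let $v_\pm$ be the two solutions of (5) given by the orbit, and put $w=v_+-v_-$. Then
$$\epsilon w'=\frac{g_0}{v_+v_-}\,w+2B_\lambda'(s),\qquad B_\lambda'(s)=b+O(|\tau|s)\quad\text{on }[0,R].$$
By Lemma 7, the first derivatives of $V_+$ in $(r,\zeta)$ are bounded. Together with (17), this gives $w(R)=O(|\tau|)$, uniformly in $t$. By (8) and (9),
$$w(s)=-\frac{2b}\epsilon\int_s^R\mathcal K(s,\sigma)\,d\sigma+O(|\tau|).\tag{19}$$
First choose $t$ corresponding to one of the limit cycles. Then $w(0)=0$, so (9) gives
$$|b|\le C\sqrt\epsilon\,|\tau|.\tag{20}$$
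Next choose $t=t_1$. By (19), (20) and (9), $\sup|w|=O(|\tau|)$. Hence the integrals $L_\pm$ of the two halves differ by $O(|\tau|)$.

By (11), the rest of $D(t_1)$ is
$$\Big[\epsilon\log|\partial_rV_+|\big(r_\sigma(t_1),\mu_\sigma\big)+\epsilon\log r_\sigma'(t_1)\Big]_{\sigma=-1}^{\sigma=1}.$$
This is $O(|\tau|)$ by Lemma 7 and (17). So $D(t_1)/|\tau|$ converges along a subsequence, and Lemma 10 applies to $D/|\tau|$.

**Step 5: the order of the limit.** By (20), $B_*'(0)=0$. Since $B_*$ is odd, it vanishes to order at least $3$ at $0$.

By Lemma 6 and Hurwitz's theorem, $B_*/(1+s^2)^{N/2}$ has at most $mn+1$ zeros in $\Omega$. Its order $k$ at infinity is odd and therefore satisfies $k\le mn-2$.

By Lemma 5, the function $q_*$ in (18) has order exactly $k$. Hence $c_k^*\ne0$ and $\kappa_*\le mn-2$. There are at most $\nu(mn-2)$ cycles. ∎

## 6. Lower bounds

**Proof of Theorem 2(b).** We first show that the map
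$$(F,g)\mapsto(c_e)_{e\in\mathcal E,\ e<\kappa},$$
defined on monic pairs satisfying (H), is a submersion at the given pair.

Put $f_1=F'/x$ and $g_1=g/x$. The allowed variations are $\delta H=x^2A_1$ and $\delta F=x^2A_2$, with $\deg A_1\le m-2$ and $\deg A_2\le n-2$. For these,
$$\delta H-\frac g{F'}\,\delta F=\frac{x^2(f_1A_1-g_1A_2)}{f_1}.$$
The polynomial $\gcd(f_1,g_1)$ has degree $m+n-1-\Lambda$. This is also the dimension of the kernel of $(A_1,A_2)\mapsto f_1A_1-g_1A_2$. Counting dimensions, the image consists of all multiples of the gcd of degree at most $m+n-3$.

So for every odd $j<\Lambda$ we can give $f_1A_1-g_1A_2$ degree exactly $m+n-2-j$. By Lemma 5, this variation has $\delta c_j\ne0$, and $\delta c_i=0$ for odd $i<j$. The resulting matrix is triangular. This proves the claim when $\kappa\le\min(p,\Lambda)$.

If $p<\kappa\le m-2$, we must also vary $c_p$. Take $\delta g=x^2$. By Lemma 5, $\delta c_j=0$ for odd $j<m-2$. Since $2+2n-2m=p+1-m\le-2$, Lemma 4 gives
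$$\delta c_p=\lim_{y\to\infty}\delta I(y)=\int_{-\infty}^\infty\frac{x^2F'^2}{g^2}\,dx\in(0,\infty).$$
This proves the claim in the second case.

Write $\nu=\nu(\kappa)$. By Descartes' rule of signs and interpolation, there is a polynomial
$$\pi(z)=c_\kappa z^\kappa+\sum_{e\in\mathcal E,\ e<\kappa}\pi_ez^e$$
with $\nu-1$ simple positive zeros. Choose $0<z_0<z_1<\dots<z_\nu$ so that $\pi(z_1),\dots,\pi(z_\nu)$ are nonzero and alternate in sign.

For small $\varrho>0$, the submersion provides pairs $\lambda_\varrho\to\lambda_0$ satisfying (H), with $c_e=\pi_e\varrho^{\kappa-e}$ for $e<\kappa$. For these pairs, Lemma 4 gives
$$\varrho^{-\kappa}(\varrho z)^p\,I\big((\varrho z)^{-N}\big)\to\pi(z)\qquad(\varrho\to0).$$
Fix a small $\varrho$. Then $I(t^{-N})$ alternates in sign at $t=\varrho z_1,\dots,\varrho z_\nu$.

Now let $\epsilon$ be small, and vary the linear coefficient of $F_{\lambda_\varrho}$. By Lemma 9 and the intermediate value theorem, some value with $|b|<\eta\sqrt\epsilon$ gives $P_+(\varrho z_0)=P_-(\varrho z_0)$. For $t>\varrho z_0$ we then have
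$$P_+(t)-P_-(t)=\int_{\varrho z_0}^t|P_-'|-\int_{\varrho z_0}^t|P_+'| .$$
The functions $J_\pm(t^{-N})$ increase with $t$, so (13) implies
$$\epsilon\log\int_{\varrho z_0}^t|P_\pm'|\to J_\pm(t^{-N})\qquad(\epsilon\to0).$$
For small $\epsilon$, the function $P_+-P_-$ therefore has the sign of $-I(t^{-N})$ at $t=\varrho z_1,\dots,\varrho z_\nu$. It has $\nu-1$ zeros between these points, and one more at $\varrho z_0$.

These zeros are isolated, because $P_+-P_-$ is analytic and not identically zero. They give $\nu$ limit cycles of height at least $(\varrho z_\nu)^{-N}$. Letting $\varrho\to0$, with $\epsilon\to0$ fast enough, proves $\operatorname{Cycl}(\Gamma_\infty)\ge\nu$. ∎

**Proof of Corollary 3.** For $m=1$ we have $\psi=\mathrm{id}$, $p=2n$ and $\Lambda=n$.

If $F$ is not even, the proof of Theorem 1 gives $\kappa=n-2j_b\le n-2$. Theorem 2(b) then gives
$$\operatorname{Cycl}(\Gamma_\infty)=\frac{\kappa+1}2=\frac1{2(1-d)}.$$

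If $F$ is even, Theorem 2(c) gives the upper bound $\nu(n-2)=(n-1)/2$. This settles $n=1$. For $n\ge3$ and small $a\ne0$, the polynomial $F+ax^3$ satisfies (H), and its cyclicity is $(n-1)/2$ by the first part. A diagonal sequence with $a\to0$ gives the same lower bound for $F$. ∎
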